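\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}{\widetilde{\alpha}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title[Singular vectors on affine subspaces]{A short proof of the dimension bound for singular vectors on affine subspaces}
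\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shah and Yang bounded the Hausdorff dimension of the set of singular vectors on an affine subspace of $\R^n$ by an explicit function of the Diophantine exponent of the subspace. We give a short self-contained proof, using a Margulis function which is a sum over the short vectors of a lattice and of its dual. The proof also bounds the packing dimension, and it gives a smaller bound for an intermediate range of exponents.
\end{abstract}

\subjclass[2020]{Primary 37A17, 11J83; Secondary 11H06, 11J13}
\keywords{Singular vectors, Margulis functions, Poisson summation}
\maketitle

\section{Introduction}

Fix integers $1\leq d<n$. All norms below are supremum norms. Following Khintchine \cite{Khi26}, we call $\bfx\in\R^n$ \emph{singular} when, for each $\eps>0$, the system
\[
\abs{\bfq\cdot\bfx-p}\leq\eps N^{-n},\qquad 0<\norm{\bfq}\leq N
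\]
has a solution $(p,\bfq)\in\Z\times\Z^n$ as soon as $N$ is large enough. Singular vectors form a set of Hausdorff dimension $n^2/(n+1)$. This is due to Cheung \cite{Che11} for $n=2$ and to Cheung and Chevallier \cite{CC16} in general. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM17} extended the upper bound to matrices by means of the integral inequalities of Eskin, Margulis and Mozes \cite{EMM98}. Their method was carried over to fractals by Khalil \cite{Kha20}, and to weights and packing dimension by Aggarwal and Ghosh \cite{AG26}.

This paper concerns the corresponding result of Shah and Yang \cite{SY24} for affine subspaces. A matrix $A\in\Mat_{d+1,n-d}(\R)$ determines the subspace $\{(\bfs,\widetilde{\bfs}A):\bfs\in\R^d\}$ of $\R^n$, where $\widetilde{\bfs}=(1,\bfs)$. Write $\omega(A)$ for the supremum of those $\omega$ for which $\norm{A\bfq-\bfp}\leq\norm{\bfq}^{-\omega}$ holds for infinitely many $(\bfp,\bfq)\in\Z^{d+1}\times(\Z^{n-d}\setminus\{0\})$. Dirichlet's theorem gives $\omega(A)\geq\frac{n-d}{d+1}$.

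\begin{thm}[Shah--Yang]\label{thm:sing}
The set $\mathrm{Sing}_A=\{\bfs\in\R^d:(\bfs,\widetilde{\bfs}A)\text{ is singular}\}$ satisfies
\[
\dim_H(\mathrm{Sing}_A)\leq
\begin{cases}
\frac{d^2}{d+1}+\frac{nd\left(\omega(A)-\frac{n-d}{d+1}\right)}{(1+(d+1)\omega(A)-(n-d))(n+1)}, &\text{if }\omega(A)<n-1,\\[4pt]
\frac{d^2}{d+1}+\frac{1}{n+1}\big(\omega(A)-\frac{n-d}{d+1}\big), &\text{if }n-1\leq\omega(A)<n,\\[4pt]
d, &\text{if }\omega(A)\geq n.
\end{cases}
\]
\end{thm}

Like them, we deduce this from a statement about the space $X$ of unimodular lattices in $\R^{n+1}$. Put
\[
g_t=\diag\big(e^{\frac{n}{n+1}t},\,e^{-\frac{1}{n+1}t}I_n\big),\qquad
u(\bfx)=\begin{pmatrix}1&\bfx\\0&I_n\end{pmatrix}.
\]
A lattice $\Lambda\in X$ is \emph{divergent on average} if, for every compact $K\subset X$, the positive integers $l$ with $g_l\Lambda\in K$ have density zero. Let
\[
E_A=\{\bfs\in\R^d: u(\bfs,\widetilde{\bfs}A)\Z^{n+1}\text{ is divergent on average}\}.
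\]
If $\bfx$ is singular, then $g_tu(\bfx)\Z^{n+1}$ tends to infinity in $X$ as $t\to\infty$ \cite[Theorem~2.14]{Dan85}. Thus $\mathrm{Sing}_A\subset E_A$. We bound the packing dimension $\dim_P(E_A)$, which is at least $\dim_H(E_A)$.

\begin{thm}\label{thm:main}
Let $A\in\Mat_{d+1,n-d}(\R)$, and write $\gamma(\omega)=d+1-\frac{n}{1+\omega}$.
\begin{enumerate}
\item If $\omega(A)<n-1$, then $\dim_P(E_A)\leq d-\dfrac{d}{(n+1)\gamma(\omega(A))}$.
\item If $\omega(A)<n$, then $\dim_P(E_A)\leq d-\dfrac{\min\{d,n-\omega(A)\}}{n+1}$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rmk:compare}
Let $\omega=\omega(A)<n$ and $\eta=(d+1)\omega-(n-d)$, so that $\gamma(\omega)=\frac{1+\eta}{1+\omega}$. The first two bounds in Theorem~\ref{thm:sing} are, respectively,
\begin{align*}
d-\frac{d(n+1+\eta)}{(d+1)(n+1)(1+\eta)}&=d-\frac{d}{(n+1)\gamma(\omega)},\\
d-\frac{d(n+1)-\eta}{(d+1)(n+1)}&=d-\frac{n-\omega}{n+1}.
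\end{align*}
The third is trivial, and $n-\omega\leq d$ when $\omega\geq n-1$. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:sing}, together with the same bound for $\dim_H(E_A)$, which is also proved in \cite{SY24}. For $\frac{n-d}{d}<\omega<n-1$, part (2) is strictly better than that bound, because then $\gamma(\omega)>1$ and $(n-\omega)\gamma(\omega)-d=\frac{(n-1-\omega)\eta}{1+\omega}>0$.
\end{remark}

The argument of \cite{SY24}, which is used again in \cite{SY26}, starts from the height function of Benoist and Quint \cite{BQ12}. That function involves all the exterior powers of $\R^{n+1}$. Its contraction is taken from Shi \cite{Shi20}, its growth is related to $\omega(A)$ by a case analysis using Pl\"ucker relations, and the covering estimates are taken from \cite{KKLM17,Kha20}.

We keep two ideas of Shah and Yang: the factorization $g_t=b_tc_t$, and the passage from a height function for $c_t$ to one for $g_t$ by a discounted sum along $b_t$. The new ingredient is the height function \eqref{eq:alpha}, which involves only vectors. One consequence of Poisson summation, Lemma~\ref{lem:transfer}, reduces its contraction to an estimate for a single vector and its growth to a count of rational points near the subspace. The covering then comes from Markov's inequality. Apart from Dirichlet's theorem and Poisson summation, the proof of Theorem~\ref{thm:main} quotes only Mahler's compactness criterion and basic properties of dimension.

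\section{Margulis function}\label{sect:function}

Put $m=n-d$, and write vectors of $\R^{n+1}$ as $v=(v',v'')\in\R^{d+1}\times\R^m$. The dual of a lattice $\Lambda\in X$ is denoted by $\Lambda^*$, so that $(g\Lambda)^*=g^*\Lambda^*$ with $g^*=(g^{\mathsf T})^{-1}$. In this section and the next, implied constants depend only on $n$ and $d$.

For $r,\sigma>0$ and $i\in\{1,d\}$, let
\begin{gather*}
\cN(\Lambda;r,\sigma)=\#\{v\in\Lambda\setminus\{0\}:\norm{v'}<r,\ \norm{v''}<\sigma\},\\
S_i(\Lambda,r)=\sum_{\substack{v\in\Lambda\setminus\{0\}\\ \norm{v'}<r,\ \norm{v''}<1}}\norm{v'}^{-i},
\end{gather*}
where $0^{-i}=\infty$. Our height function $\alpha\colon X\to[1,\infty]$ is
\begin{equation}\label{eq:alpha}
\alpha(\Lambda)=1+S_1(\Lambda,1)+S_d(\Lambda^*,1).
\end{equation}
Its shape is suggested by the classical continuation of the Epstein zeta function as a sum over a lattice plus a sum over the dual lattice \cite{Eps03}. We have $\alpha(\Lambda)\geq\norm{v}^{-1}$ for every nonzero $v\in\Lambda$. So by Mahler's criterion, the set $\{\alpha\leq L\}$ is relatively compact for every $L<\infty$.

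The first lemma is a standard form of transference; compare \cite{Ban93}.

\begin{lem}\label{lem:poisson}
For $\Lambda\in X$ and $r,\sigma>0$,
\[
\cN(\Lambda;r,\sigma)\ll r^{d+1}\sigma^m\big(1+\cN(\Lambda^*;1/r,1/\sigma)\big).
\]
\end{lem}

\begin{proof}
Fix a Schwartz function $f\geq0$ on $\R^{n+1}$ such that $f\geq1$ on $(-1,1)^{n+1}$ and $\widehat f$ is supported in $(-1,1)^{n+1}$. One can take $f=4\widehat\phi^{\,2}$, where $\phi$ is a smooth even probability density supported sufficiently near $0$. By Poisson summation,
\[
\cN(\Lambda;r,\sigma)\leq\sum_{v\in\Lambda}f(v'/r,v''/\sigma)=r^{d+1}\sigma^m\sum_{v\in\Lambda^*}\widehat f(rv',\sigma v'').
\]
The last sum has at most $1+\cN(\Lambda^*;1/r,1/\sigma)$ nonzero terms, and $\widehat f$ is bounded.
\end{proof}

It follows that enlarging the range of either sum in \eqref{eq:alpha} adds an amount which is controlled by the other sum.

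\begin{lem}\label{lem:transfer}
Let $(i,j)$ be $(1,d)$ or $(d,1)$. For $\Lambda\in X$ and $0<r_1\leq r_2$,
\[
S_i(\Lambda,r_2)\ll S_i(\Lambda,r_1)+S_j(\Lambda^*,1/r_1)+r_2^{\,j}.
\]
\end{lem}

\begin{proof}
Let $r$ run over those of the numbers $2r_1,4r_1,8r_1,\dots$ that are at most $2r_2$. If $r_1\leq\norm{v'}<r_2$, then $r/2\leq\norm{v'}<r$ for one of them. By Lemma~\ref{lem:poisson} and the relation $i+j=d+1$, such vectors contribute to $S_i(\Lambda,r_2)$ at most
\[
\sum_r(r/2)^{-i}\cN(\Lambda;r,1)\ll\sum_r r^j+\sum_r r^j\cN(\Lambda^*;1/r,1).
\]
The first sum on the right is $O(r_2^{\,j})$. The second counts a nonzero $v\in\Lambda^*$ only when $\norm{v''}<1$ and $r_1<r<1/\norm{v'}$. Such a vector occurs in $S_j(\Lambda^*,1/r_1)$, and its weights $r^j$ add up to at most $2\norm{v'}^{-j}$.
\end{proof}

\section{Contraction hypothesis}\label{sect:contraction}

As in \cite{SY24}, write $g_t=b_tc_t$ with
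\[
b_t=\diag\big(e^{\frac{m}{(d+1)(n+1)}t}I_{d+1},\,e^{-\frac{1}{n+1}t}I_m\big),\qquad
c_t=\diag\big(e^{\frac{d}{d+1}t},\,e^{-\frac{1}{d+1}t}I_d,\,I_m\big).
\]
For $w\in\R^d$, abbreviate $u(w,0)$ to $u(w)$. Every $b_\tau$ commutes with $c_t$ and with $u(w)$.

From now on $R\geq3$ is an integer, $t=\log R$, and $h_w=c_tu(w)$. We write $\E_w$ for the mean over $w\in D^d$, where $D=\{0,\frac1R,\dots,\frac{R-1}{R}\}$.

\subsection{A single vector}
The matrices $h_w$ and $h_w^*$ leave $v''$ unchanged. If $v'=(x_0,x)\in\R\times\R^d$, then
\begin{equation}\label{eq:action}
(h_wv)'=R^{\frac{d}{d+1}}(x_0+w\cdot x,\ x/R),\qquad
(h_w^*v)'=R^{\frac{1}{d+1}}(x_0/R,\ x-x_0w).
\end{equation}
Estimates of the following kind go back to \cite{EMM98,KKLM17}.

\begin{lem}\label{lem:vector}
Let $\mu=R^{-\frac{d}{d+1}}\log R$. For every $v\in\R^{n+1}$,
\[
\E_w\norm{(h_wv)'}^{-1}\ll\mu\norm{v'}^{-1},\qquad
\E_w\norm{(h_w^*v)'}^{-d}\ll\mu\norm{v'}^{-d}.
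\]
\end{lem}

\begin{proof}
For $i\in\{1,d\}$ and any $a\in\R^i$ we have
\begin{equation}\label{eq:harmonic}
R^{-i}\sum_{z\in D^i}\big(R^{-1}+\norm{z-a}\big)^{-i}
=\sum_{k\in\{0,\dots,R-1\}^i}\big(1+\norm{k-Ra}\big)^{-i}\ll\log R.
\end{equation}
Indeed, the terms with $\norm{k-Ra}\geq R$ add up to at most $1$, and each dyadic range of $1+\norm{k-Ra}$ contributes $O(1)$.

We may assume that $v'=(x_0,x)$ has norm $1$, and we use \eqref{eq:action}. If $\norm{x}\leq\frac1{2d}$, then $\abs{x_0+w\cdot x}\geq\frac12$ for all $w\in D^d$, and the first estimate follows. Otherwise $\abs{x_l}>\frac1{2d}$ for some $1\leq l\leq d$, and
\[
\norm{(h_wv)'}\gg R^{\frac{d}{d+1}}\big(R^{-1}+\abs{w_l-a}\big)
\]
with $a\in\R$ independent of $w_l$. Average over $w_l$ first and apply \eqref{eq:harmonic} with $i=1$.

Similarly, if $\abs{x_0}\leq\frac12$, then $\norm{x-x_0w}\geq\frac12$ for all $w\in D^d$, and the second estimate follows. Otherwise
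\[
\norm{(h_w^*v)'}\gg R^{\frac{1}{d+1}}\big(R^{-1}+\norm{w-x/x_0}\big),
\]
and we apply \eqref{eq:harmonic} with $i=d$.
\end{proof}

\subsection{Contraction of the height function}
For $\delta>0$, define the discrete analogue of the Shah--Yang function by
\begin{equation}\label{eq:at}
\at(\Lambda)=\sum_{k=0}^\infty R^{-\delta k}\alpha(b_{kt}\Lambda).
\end{equation}

\begin{prop}\label{prop:contraction}
There are $C=C(n,d)\geq1$ and $B=B(n,d,R,\delta)>0$ such that, with $\lambda=CR^{\delta-\frac{d}{d+1}}\log R$, every $\Lambda\in X$ satisfies
\[
\E_w\,\at(g_tu(w)\Lambda)\leq\lambda\at(\Lambda)+B.
\]
\end{prop}

\begin{proof}
Let $r=(d+1)R$. By \eqref{eq:action}, either of the inequalities $\norm{(h_wv)'}<1$ and $\norm{(h_w^*v)'}<1$ forces $\norm{v'}<r$. Summing Lemma~\ref{lem:vector} over the vectors of $\Lambda$ and of $\Lambda^*$ therefore gives
\[
\E_w\big(S_1(h_w\Lambda,1)+S_d(h_w^*\Lambda^*,1)\big)\ll\mu\big(S_1(\Lambda,r)+S_d(\Lambda^*,r)\big).
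\]
By Lemma~\ref{lem:transfer} with $r_1=1$ and $r_2=r$, both sums on the right are $O(\alpha(\Lambda)+r^d)$. Hence, with $B_0$ independent of $\Lambda$,
\[
\E_w\,\alpha(h_w\Lambda)\leq C\mu\,\alpha(\Lambda)+B_0.
\]
Since $b_{kt}g_tu(w)=h_wb_{(k+1)t}$, we conclude that
\begin{align*}
\E_w\,\at(g_tu(w)\Lambda)
&\leq\sum_{k=0}^\infty R^{-\delta k}\big(C\mu\,\alpha(b_{(k+1)t}\Lambda)+B_0\big)\\
&\leq C\mu R^\delta\,\at(\Lambda)+B_0(1-R^{-\delta})^{-1}.\qedhere
\end{align*}
\end{proof}

\section{Diophantine exponents}\label{sect:exponents}

We now find values of $\delta$ for which $\at$ is finite at the lattice
\[
\Lambda_A=u_A\Z^{n+1},\qquad u_A=\begin{pmatrix}I_{d+1}&A\\0&I_m\end{pmatrix}.
\]
The vectors of $\Lambda_A$ are $(\bfp+A\bfq,\bfq)$ and those of $\Lambda_A^*$ are $(\bfp,\bfq-A^{\mathsf T}\bfp)$, where $\bfp\in\Z^{d+1}$ and $\bfq\in\Z^m$.

Fix $\omega>\omega(A)$, put $\gamma=\gamma(\omega)$, and suppose that one of the following holds, according to the part of Theorem~\ref{thm:main} being proved:
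\begin{enumerate}
\item $\omega<n-1$ and $\kappa=d/\gamma$;
\item $\omega<n$ and $\kappa=\min\{d,n-\omega\}$.
\end{enumerate}
From $\omega\geq\frac{m}{d+1}$ we get $\gamma\geq\frac{d+1}{n+1}$. So in both cases
\[
\rho:=\frac{d}{d+1}-\frac{\kappa}{n+1}\geq0.
\]
Implied constants in this section may also depend on $A$ and $\omega$.

\subsection*{Rational points near the subspace}
Since $\omega>\omega(A)$, there is $c\in(0,1]$ such that $\norm{\bfp+A\bfq}\geq c\norm{\bfq}^{-\omega}$ for all integral $\bfp$ and $\bfq\neq0$. Consequently
\begin{equation}\label{eq:empty}
\cN(\Lambda_A;cQ^{-\omega},Q)=0\qquad\text{for all }Q\geq1.
\end{equation}
Let $M(r,Q)=\cN(\Lambda_A^*;r/c,1/Q)$. By \eqref{eq:empty} and Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:large}
M(r,Q)\ll r^{d+1}Q^{-m}\qquad\text{if }Q\geq1\text{ and }r\geq Q^\omega.
\end{equation}
Huang \cite{Hua24} obtained counting estimates of this type from the large sieve. For smaller $r$ we enlarge the box until \eqref{eq:large} applies.

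\begin{lem}\label{lem:count}
If $Q\geq1$ and $1\leq r\leq Q^\omega$, then $M(r,Q)\ll r^dQ^{d-\kappa}$.
\end{lem}

\begin{proof}
In case (1), let $k=(Q^\omega/r)^{1/(1+\omega)}$. Then $1\leq k\leq Q$ and $kr=(Q/k)^\omega$. Dilating a box centered at $0$ by $k$ multiplies its number of nonzero lattice points by at least $\lfloor k\rfloor$, since this is so on each ray from $0$. Thus \eqref{eq:large} gives
\[
M(r,Q)\ll k^{-1}M(kr,Q/k)\ll k^nr^{d+1}Q^{-m}=r^\gamma Q^{\gamma-1}.
\]
Here $0<\gamma<d$, and $M(r,Q)$ is a nonnegative integer. Hence
\[
M(r,Q)\leq M(r,Q)^{d/\gamma}\ll r^dQ^{d-d/\gamma}.
\]
In case (2), we have $1\leq r^{1/\omega}\leq Q$, so \eqref{eq:large} gives
\[
M(r,Q)\leq M(r,r^{1/\omega})\ll r^{d+1-m/\omega}\leq r^d\max\{1,Q^{\omega-m}\}=r^dQ^{d-\kappa}.\qedhere
\]
\end{proof}

\subsection*{Growth of the height function}

\begin{prop}\label{prop:growth}
For $\tau\geq0$ we have $\alpha(b_\tau\Lambda_A)\ll(1+\tau)e^{\rho\tau}$. In particular, $\at(\Lambda_A)<\infty$ for every $\delta>\rho$ and every $R$.
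\end{prop}

\begin{proof}
Let $\Lambda=b_\tau\Lambda_A$ and $Q=e^{\tau/(n+1)}$, so that $b_\tau v=(Q^{\frac{m}{d+1}}v',v''/Q)$. Put $\eps=cQ^{\frac{m}{d+1}-\omega}\leq1$. By \eqref{eq:empty}, $S_1(\Lambda,\eps)=0$. Lemma~\ref{lem:transfer} with $(i,j)=(1,d)$, $r_1=\eps$ and $r_2=1$ now shows that
\[
\alpha(\Lambda)\ll1+S_d(\Lambda^*,1/\eps)=1+Q^{\frac{md}{d+1}}\sum_v\norm{v'}^{-d},
\]
where $v$ runs over the nonzero vectors of $\Lambda_A^*$ with $\norm{v'}<Q^\omega/c$ and $\norm{v''}<1/Q$.

For each of these, $v'$ is a nonzero integer vector, because $\norm{v''}<1$. So $r/2\leq\norm{v'}<r/c$ for one of the $O(1+\tau)$ numbers $r=Q^\omega,Q^\omega/2,Q^\omega/4,\dots$ that are at least $1$. By Lemma~\ref{lem:count},
\[
\sum_v\norm{v'}^{-d}\ll\sum_r r^{-d}M(r,Q)\ll(1+\tau)Q^{d-\kappa}.
\]
As $Q^{\frac{md}{d+1}+d-\kappa}=e^{\rho\tau}\geq1$, the first assertion follows. The second follows from it and \eqref{eq:at}.
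\end{proof}

\section{Upper bound of the dimension}\label{sect:dimension}

We use the standard facts that packing dimension is countably stable and is at most the upper box dimension on bounded sets \cite[Chapter~3]{Fal03}. The products $P_N$ below are the usual device for turning a drift inequality into a supermartingale.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_2$ consist of the last $d$ rows of $A$. For $\bfk\in\Z^d$ we have $E_A-\bfk=E_{A'}$, where $A'$ is obtained by adding $\bfk A_2$ to the first row of $A$, and $\omega(A')=\omega(A)$. So it is enough to treat $E_A\cap[0,1)^d$. Take $\omega,\kappa,\rho$ as in Section~\ref{sect:exponents}, fix $\delta>\rho$ and $R\geq3$, and let $\lambda,B$ be given by Proposition~\ref{prop:contraction}.

Divide $[0,1)^d$ into half-open cubes of side $R^{-j}$, called cubes of level $j$. Let $\bfs_j=R^{-j}\lfloor R^j\bfs\rfloor$ be the lower corner of the one containing $\bfs$, and put
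\[
\Lambda_j(\bfs)=g_{jt}u(\bfs_j)\Lambda_A,\qquad
F_j(\bfs)=\at(\Lambda_j(\bfs)),\qquad
P_N=\prod_{j=0}^{N-1}\Big(\lambda+\frac{B}{F_j}\Big)^{-1}.
\]
Then $F_j\geq1$, and $F_0=\at(\Lambda_A)$ is finite by Proposition~\ref{prop:growth}. We have $\Lambda_{j+1}(\bfs)=g_tu(w)\Lambda_j(\bfs)$ with $w=R^j(\bfs_{j+1}-\bfs_j)$, and on each cube of level $j$ this $w$ is uniformly distributed in $D^d$. By Proposition~\ref{prop:contraction}, the mean of $F_{j+1}$ on such a cube is at most $\lambda F_j+B$. In particular, every $F_j$ is finite. Since $P_{j+1}$ is constant on cubes of level $j$, integration over $[0,1)^d$ gives
\[
\int P_{j+1}F_{j+1}\leq\int P_{j+1}(\lambda F_j+B)=\int P_jF_j.
\]
Hence $\int P_N\leq\int P_NF_N\leq F_0$. By Markov's inequality, the set
\[
Z_N=\{\bfs\in[0,1)^d:P_N(\bfs)\geq(2\lambda)^{-N}\}
\]
is a union of at most $F_0(2\lambda R^d)^N$ cubes of level $N$.

We claim that each $\bfs\in E_A\cap[0,1)^d$ lies in $Z_N$ for all large $N$. Let $\bfx=(\bfs,\widetilde{\bfs}A)$. As observed in \cite{SY24}, multiplying out gives
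\[
u(\bfx)=z_Au(\bfs)u_A,\qquad
z_A=\begin{psmallmatrix}1&0&0\\0&I_d&-A_2\\0&0&I_m\end{psmallmatrix},
\]
and $z_A$ commutes with every $g_\tau$. Therefore
\[
g_{\lfloor jt\rfloor}u(\bfx)\Z^{n+1}=g_{\lfloor jt\rfloor-jt}\,z_A\,u\big(R^j(\bfs-\bfs_j)\big)\,\Lambda_j(\bfs).
\]
The matrices in front of $\Lambda_j(\bfs)$ stay in a compact subset of $\SL_{n+1}(\R)$. Since $t>1$, the integers $\lfloor jt\rfloor$ with $0\leq j<N$ are distinct and lie in $[0,Nt]$. So divergence on average implies that $\Lambda_j(\bfs)$ belongs to a given compact set only for a set of $j$ of density zero. As $\at\geq\alpha$, the set $\{j:F_j(\bfs)\leq L\}$ has density zero for every $L$. Together with $F_j\geq1$, this gives $\frac1N\sum_{j<N}F_j(\bfs)^{-1}\to0$. By the inequality of arithmetic and geometric means,
\[
P_N(\bfs)\geq\Big(\lambda+\frac BN\sum_{j<N}F_j(\bfs)^{-1}\Big)^{-N}\geq(2\lambda)^{-N}
\]
for all large $N$, as claimed.

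Thus $E_A\cap[0,1)^d$ is covered by the countably many sets $\bigcap_{N\geq N_0}Z_N$. Each of them has upper box dimension at most
\[
\frac{\log(2\lambda R^d)}{\log R}=d-\frac{d}{d+1}+\delta+\frac{\log(2C\log R)}{\log R}.
\]
Letting $R\to\infty$ and then $\delta\to\rho$, we obtain $\dim_P(E_A\cap[0,1)^d)\leq d-\frac{\kappa}{n+1}$. Finally, let $\omega$ decrease to $\omega(A)$. Cases (1) and (2) of Section~\ref{sect:exponents} give parts (1) and (2) of the theorem.
\end{proof}

\end{document}
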